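\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\SSS}{\mathbb{S}}
\numberwithin{equation}{section}

\begin{document}

\title[Positive semidefinite matrices on a cycle]{On an explicit
  factorization of positive semidefinite matrices on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Drton and Yu decides, by a single inequality, whether a
  positive semidefinite matrix with the zero pattern of a cycle is a
  sum of positive semidefinite rank one matrices supported on the
  vertices and edges. We give a short proof that writes the summands
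  down. For a positive definite matrix they are expressed through the
  entries of the inverse, and checking the formula takes one
  $2\times2$ determinant. Singular matrices are obtained as limits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Fix an integer $m\ge3$, and let $C_m$ be the cycle with vertex set
$[m]=\{1,\dots,m\}$ and edges $\{i,i+1\}$. All indices are taken modulo
$m$. Write $\SSS^m(C_m)$ for the space of real symmetric matrices
$\Sigma=(\sigma_{ij})$ in which $\sigma_{ij}=0$ whenever $i$ and $j$
are distinct and not adjacent. Its positive semidefinite elements form
the cone $\SSS^m_{\succeq0}(C_m)$.

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb{R}^m$. To a
vector $\gamma\in\mathbb{R}^{3m}$ with coordinates $\gamma_i$,
$\gamma_{i,i-1}$ and $\gamma_{i,i+1}$, associate the $m\times2m$ matrix
$\Gamma(\gamma)$ whose columns are
\[
  \gamma_ie_i \qquad\text{and}\qquad
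  \gamma_{i,i+1}e_i+\gamma_{i+1,i}e_{i+1}, \qquad i\in[m].
\]
Then $\phi(\gamma)=\Gamma(\gamma)\Gamma(\gamma)^T$ defines a map
$\phi:\mathbb{R}^{3m}\to\SSS^m_{\succeq0}(C_m)$, called $\phi_{C_m}$ in
\cite{DY}. For $\Sigma\in\SSS^m(C_m)$, the equation
$\phi(\gamma)=\Sigma$ says that
\begin{equation}
  \label{eq:system}
  \gamma_i^2+\gamma_{i,i-1}^2+\gamma_{i,i+1}^2=\sigma_{ii},
  \qquad
  \gamma_{i,i+1}\gamma_{i+1,i}=\sigma_{i,i+1},
  \qquad i\in[m].
\end{equation}
In statistical terms, the image of $\phi$ is the set of covariance
matrices of a Gaussian model with one hidden variable for each edge.
It is smaller than $\SSS^m_{\succeq0}(C_m)$.

\begin{example}
  \label{ex:triangle}
  Let $m=3$, and let $\Sigma(\rho)$ have ones on the diagonal and
  $\rho$ elsewhere. This matrix is positive semidefinite for
  $-1/2\le\rho\le1$. If it equals $\phi(\gamma)$, then summing
  $2|\rho|\le\gamma_{ij}^2+\gamma_{ji}^2$ over the three edges gives
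  $|\rho|\le1/2$; compare \cite[Ex.~1.3]{DY}. For such $\rho$, we can
  solve (\ref{eq:system}) by taking $\gamma_i=0$ and
  \[
    \gamma_{i,i+1}^2=\frac{1+\sqrt{1-4\rho^2}}{2},\qquad
    \gamma_{i,i-1}^2=\frac{1-\sqrt{1-4\rho^2}}{2},
  \]
  with suitable signs. The square root cancels in the sum at a vertex,
  and it is squared in the product along an edge. \qed
\end{example}

The main theorem of Drton and Yu \cite[Thm.~5.3]{DY} describes the
image of $\phi$ by one inequality. The difficult direction is
sufficiency. Their proof derives a quartic equation for each edge
parameter and factors its discriminant, using several determinant
expansions and an induction, to show that complex solutions are real.
The existence of complex solutions is proved separately for generic
$\Sigma$, by elimination around the cycle and a specialization
involving Fibonacci numbers.

The shortest other route known to us goes through the work of Boman,
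Chen, Parekh and Toledo on factor width \cite{BCPT}. By their theorem,
a positive semidefinite matrix equals $VV^T$ for some $V$ with at most
two non-zero entries per column exactly when its comparison matrix is
positive semidefinite. Here, the comparison matrix has diagonal entries
$\sigma_{ii}$ and off-diagonal entries $-|\sigma_{ij}|$. See
\cite{KSYG} and \cite[Lemma~11]{BR} for this criterion in the setting
of hidden variables. The criterion applies to all graphs, but it
contains the existence problem at issue. A complete proof along these
lines first passes from the one inequality to semidefiniteness of the
comparison matrix. It then obtains a diagonally dominant rescaling of
$\Sigma$ from Perron--Frobenius or $M$-matrix theory, and finally
factors the rescaled matrix.

We show that for a cycle these steps can all be omitted, because the
cancellation in Example~\ref{ex:triangle} works in general. The right
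quantities to use are the entries of $K=\Sigma^{-1}$. The equation at a
vertex then becomes $(\Sigma K)_{ii}=1$, and the equation at an edge
becomes a $2\times2$ determinant. The proof involves no eigenvectors,
convexity, induction or genericity, and vanishing entries
$\sigma_{i,i+1}$ need no separate treatment. The easy necessity
argument is that of \cite{DY}, as is the idea of setting all $\gamma_i$
to zero. Further antecedents are credited in Remark~\ref{rem:credit}.

Section~\ref{sec:cycles} contains the theorem and its entire proof,
which relies on none of the cited results. In
Section~\ref{sec:fibers}, we show as a by-product that the formula
accounts for all factorizations of a positive definite matrix that use
only the edges.

\section{Chordless cycles}
\label{sec:cycles}

For $\Sigma\in\SSS^m(C_m)$, put
\[
  \mu(\Sigma)=\sum_{M}(-1)^{|M|}
  \prod_{\{i,j\}\in M}\sigma_{ij}^2
  \prod_{i\in[m]\setminus M}\sigma_{ii},
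  \qquad
  \pi(\Sigma)=(-1)^{m+1}\,2\prod_{i=1}^m\sigma_{i,i+1}.
\]
The sum runs over all matchings $M$ of $C_m$, including the empty one,
and $[m]\setminus M$ is the set of vertices that $M$ leaves uncovered.
A permutation contributes to $\det(\Sigma)$ only if it sends each
vertex to itself or to a neighbor. Such a permutation is either the
product of the transpositions in a matching or one of the two rotations
$i\mapsto i\pm1$. Therefore,
\begin{equation}
  \label{eq:det}
  \det(\Sigma)=\mu(\Sigma)+\pi(\Sigma).
\end{equation}
For an edge $\{i,j\}$, let
$\Sigma^{(ij)}=\Sigma-2\sigma_{ij}(e_ie_j^T+e_je_i^T)$ be the result of
changing the sign of $\sigma_{ij}=\sigma_{ji}$. This change preserves
$\mu$ and negates $\pi$, so the number
\begin{equation}
  \label{eq:d}
  d(\Sigma):=\det(\Sigma^{(ij)})=\mu(\Sigma)-\pi(\Sigma)
  =\det(\Sigma)-2\pi(\Sigma)
\end{equation}
is the same for all edges.

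\begin{theorem}[Drton and Yu]
  \label{thm:main}
  The image of $\phi$ consists of exactly those matrices
  $\Sigma\in\SSS^m_{\succeq0}(C_m)$ that satisfy
  \begin{equation}
    \label{eq:main}
    \mu(\Sigma)\;\ge\;2\prod_{i=1}^m|\sigma_{i,i+1}|.
  \end{equation}
\end{theorem}

\begin{proof}
  Inequality (\ref{eq:main}) reads $\mu(\Sigma)\ge|\pi(\Sigma)|$. Since
  $\det(\Sigma)\ge0$, it is equivalent to $d(\Sigma)\ge0$, by
  (\ref{eq:det}) and (\ref{eq:d}).

  \emph{(Necessity)} Let $\Sigma=\phi(\gamma)$. By (\ref{eq:system}),
  changing the sign of the one coordinate $\gamma_{ij}$ gives a
  preimage of $\Sigma^{(ij)}$. Thus $\Sigma^{(ij)}$ is positive
  semidefinite, and $d(\Sigma)\ge0$.

  \emph{(Sufficiency)} Let $d(\Sigma)\ge0$. If $\Sigma$ is positive
  definite, then Lemma~\ref{lem:formula} below exhibits a preimage. If
  $\Sigma$ is singular and $t>0$, then $\Sigma+tI$ is positive
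  definite, and
  \[
    d(\Sigma+tI)=\det(\Sigma+tI)-2\pi(\Sigma)>-2\pi(\Sigma)
    =d(\Sigma)\ge0.
  \]
  The lemma gives $\gamma(t)$ with $\phi(\gamma(t))=\Sigma+tI$. By
  (\ref{eq:system}), $\|\gamma(t)\|^2=\tr(\Sigma)+mt$. Hence
  $\gamma(t)$ has a limit point $\gamma$ as $t\to0$, and
  $\phi(\gamma)=\Sigma$ by continuity.
\end{proof}

\begin{lemma}
  \label{lem:formula}
  Let $\Sigma\in\SSS^m(C_m)$ be positive definite with $d(\Sigma)\ge0$.
  Put
  \[
    K=(k_{ij})=\Sigma^{-1},\qquad
    w_{ij}=1-2\sigma_{ij}k_{ij},\qquad
    s=\sqrt{d(\Sigma)/\det(\Sigma)}.
  \]
  Then a real solution of $\phi(\gamma)=\Sigma$ is given by
  \begin{equation}
    \label{eq:formula}
    \gamma_i=0,\qquad
    \gamma_{i,i+1}=\sqrt{\frac{w_{i,i+1}+s}{2k_{ii}}},\qquad
    \gamma_{i,i-1}=\pm\sqrt{\frac{w_{i,i-1}-s}{2k_{ii}}},
  \end{equation}
  where the minus sign is taken exactly when $\sigma_{i,i-1}<0$.
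\end{lemma}

\begin{proof}
  At a vertex $i$, the equation $(\Sigma K)_{ii}=1$ says that
  \begin{equation}
    \label{eq:vertex}
    w_{i,i-1}+w_{i,i+1}=2\sigma_{ii}k_{ii}.
  \end{equation}
  At an edge $\{i,j\}$, the matrix
  $\Sigma^{(ij)}K=I-2\sigma_{ij}(e_ie_j^T+e_je_i^T)K$ has determinant
  $s^2$ and agrees with $I$ outside rows $i$ and $j$. Thus,
  \begin{equation}
    \label{eq:edge}
    s^2=\det\begin{pmatrix}
      w_{ij} & -2\sigma_{ij}k_{jj}\\
      -2\sigma_{ij}k_{ii} & w_{ij}
    \end{pmatrix}
    =w_{ij}^2-4\sigma_{ij}^2k_{ii}k_{jj}.
  \end{equation}
  Since $K$ is positive definite, $k_{ii}>0$ and
  $k_{ii}k_{jj}\ge k_{ij}^2$. So (\ref{eq:edge}) gives
  $s^2\le w_{ij}^2-(1-w_{ij})^2=2w_{ij}-1$, whence
  $w_{ij}\ge(1+s^2)/2\ge s$. The numbers in (\ref{eq:formula}) are
  therefore real. By (\ref{eq:vertex}) and (\ref{eq:edge}), they
  satisfy
  \begin{align*}
    \gamma_{i,i-1}^2+\gamma_{i,i+1}^2
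    &=\frac{w_{i,i-1}+w_{i,i+1}}{2k_{ii}}=\sigma_{ii},\\
    \gamma_{i,i+1}\gamma_{i+1,i}
    &=\pm\sqrt{\frac{w_{i,i+1}^2-s^2}{4k_{ii}k_{i+1,i+1}}}
    =\pm|\sigma_{i,i+1}|=\sigma_{i,i+1},
  \end{align*}
  which is (\ref{eq:system}).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. It also recovers
\cite[Cor.~5.4]{DY} and the fact that the parameters $\gamma_i$ are
never needed.

\begin{corollary}
  Let $\Sigma\in\SSS^m_{\succeq0}(C_m)$, and let $\{i,j\}$ be any edge
  of $C_m$. Each of the following conditions implies the other two:
  \begin{enumerate}
  \item $\Sigma=\phi(\gamma)$ for some $\gamma$.
  \item $\Sigma^{(ij)}$ is positive semidefinite.
  \item $\Sigma=\phi(\gamma)$ for some $\gamma$ with
    $\gamma_1=\dots=\gamma_m=0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The necessity argument leads from (1) to (2). Under (2) we have
  $d(\Sigma)\ge0$, and the preimage found in the sufficiency argument
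  is as required in (3). Finally, (3) is a special case of (1).
\end{proof}

\begin{remark}
  \label{rem:credit}
  In our notation, the quartic in the proof of \cite[Lemma~5.5]{DY} is
  \[
    -\det(\Sigma)\left(k_{11}\gamma_{12}^4-w_{12}\gamma_{12}^2
      +\sigma_{12}^2k_{22}\right).
  \]
  So (\ref{eq:edge}) is the discriminant identity of Drton and Yu with
  a shorter proof, and (\ref{eq:formula}) selects roots of their
  quartics. Identity (\ref{eq:vertex}) shows that these roots fit
  together around the cycle, which is what removes the separate
  existence argument.

  Pairs of identities of the form (\ref{eq:vertex}) and
  (\ref{eq:edge}) are well known for doubly infinite Jacobi operators
  and the stationary Toda hierarchy, as are quotients like those in
  (\ref{eq:formula}); see \cite[Chaps.~2--3]{BGHT} and \cite{Teschl}.
  Our contribution is to read them off the inverse of the finite matrix
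  $\Sigma$ and to observe that they prove Theorem~\ref{thm:main}. \qed
\end{remark}

\section{Fibers}
\label{sec:fibers}

The same two identities show that formula (\ref{eq:formula}) is forced,
apart from signs, once the $\gamma_i$ are set to zero.

\begin{proposition}
  \label{prop:fibers}
  In the setting of Lemma~\ref{lem:formula}, every real solution of
  $\phi(\gamma)=\Sigma$ with $\gamma_1=\dots=\gamma_m=0$ arises from
  (\ref{eq:formula}) by possibly replacing $s$ with $-s$ and negating
  some columns of $\Gamma(\gamma)$. The number of these solutions is
  $2^{m+1}$ if $d(\Sigma)>0$, and $2^m$ if $d(\Sigma)=0$.
\end{proposition}

\begin{proof}
  Given such a solution, let $V$ be the square matrix formed by the $m$
  edge columns of $\Gamma(\gamma)$. Then $VV^T=\Sigma$, so $V$ is
  invertible and $V^TKV=I$. With $j=i+1$, the diagonal entries of this
  equation read
  \[
    k_{ii}\gamma_{ij}^2+k_{jj}\gamma_{ji}^2=w_{ij}.
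  \]
  Put $r_i=k_{ii}\gamma_{ij}^2-k_{jj}\gamma_{ji}^2$. Then $r_i^2=s^2$
  by (\ref{eq:edge}), and
  \[
    2k_{ii}\gamma_{i,i+1}^2=w_{i,i+1}+r_i,\qquad
    2k_{ii}\gamma_{i,i-1}^2=w_{i,i-1}-r_{i-1}.
  \]
  Adding these equations and using (\ref{eq:system}) and
  (\ref{eq:vertex}), we find that $r_i=r_{i-1}$. Hence the $r_i$ have a
  common value $r\in\{s,-s\}$. Both values occur, as the verification
  of (\ref{eq:formula}) applies equally to $-s$. The value of $r$
  determines the squares of $\gamma_{ij}$ and $\gamma_{ji}$, and their
  product is $\sigma_{ij}$. It thus determines each column of $V$ up to
  sign. No column is zero, so each value of $r$ yields exactly $2^m$
  solutions.
\end{proof}

The count $2^{m+1}$ is due to Drton and Yu \cite[Lemma~5.7]{DY}, who
state it for all positive definite matrices in the image.
Proposition~\ref{prop:fibers} shows that the case $d(\Sigma)=0$ is an
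exception. It occurs for the positive definite matrix $\Sigma(1/2)$ of
Example~\ref{ex:triangle}, for which there are eight solutions.

\end{document}
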